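# Global stability and forward onset in inclined layer convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report exact results for three-dimensional convection in a slightly inclined layer of arbitrary aspect ratio. For all but at most two Prandtl numbers $\sigma$, disturbances of any size decay up to and including the linear threshold. For $\sigma\ge 2/3$ this threshold is $1707.76/\cos\theta$, which the energy method cannot reach at any nonzero angle $\theta$. Just above onset, every solution obeys a real Ginzburg-Landau equation in the mean. It follows that no state transports more heat than steady rolls to leading order, and that all patterns are frozen on the Ginzburg-Landau time scale.

---

In Rayleigh-Bénard convection (RBC) the linear and energy stability limits coincide, so that convection cannot be sustained below onset [1]. In shear flows these limits are generally far apart, and finite-amplitude states can appear between them. Inclined layer convection (ILC) combines the two situations, since any tilt of the layer drives a shear flow.

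At small inclination the primary instability of ILC is to *longitudinal rolls* (LR), except at low Prandtl number, where it is to *transverse rolls* (TR) [2–4]. Daniels, Plapp, and Bodenschatz [5] measured the phase diagram at $\sigma=1.07$. They found forward bifurcations at all angles, and spatio-temporal chaos very close to onset at many of them. Later computations reproduced these patterns and the invariant solutions underlying them [6,7]. Neither quasi-static experiments nor the continuation of known branches can exclude disconnected or localized states below onset. Energy methods [1,8] do exclude them, but for three-dimensional disturbances only up to a smaller Rayleigh number. Non-quadratic Lyapunov functions [9–11] have recently passed the energy limit in two-dimensional shear flows. They were constructed with computer assistance for fixed periods, and do not reach the true threshold.

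Here we determine the exact global stability threshold of ILC in a range of angles $0<\theta\le\theta_0(\sigma)$ that is independent of the aspect ratio. We then describe all solutions just above this threshold. As in [9–11], we combine a quadratic form adapted to the linear dynamics with a cubic term that produces quartic damping. Two further ingredients make the result sharp and uniform in the size of the cell. The roll amplitude is defined through the temperature alone, which obeys a maximum principle, and the dangerous contribution of resonant triads cancels by symmetry. We prove that $\theta_0$ is positive but do not evaluate it.

**Equations:** We use the layer height, the vertical thermal diffusion time, and the applied temperature difference as units. The plates are at $z=\pm1/2$ and $x$ points up the slope. With $R$ the Rayleigh number, we write $r=R\cos\theta$ and $s=\tan\theta$. The base state has temperature $-z$ and velocity $U\mathbf e_x$, where $U=rs\,v(z)$ and $v=(z^3-z/4)/6$. The deviation $\psi=(\mathbf u,T)$, with $w=u_z$, vanishes at the plates and obeys $\nabla\cdot\mathbf u=0$ and

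$$
\begin{aligned}
\sigma^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+U\partial_x\mathbf u+U'w\,\mathbf e_x)&=-\nabla p+\nabla^2\mathbf u+rT(\mathbf e_z+s\,\mathbf e_x),\\
\partial_tT+\mathbf u\cdot\nabla T+U\partial_xT&=\nabla^2T+w .
\end{aligned}\tag{1}
$$

The cell has arbitrary periods in $x$ and $y$, and either the mean pressure gradient or the net flux is zero. The inner product $(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ refer to the volume average $\langle\cdot\rangle$, and $\|\cdot\|=\|\cdot\|_2$. A hat denotes a Fourier coefficient at the in-plane wavevector $\mathbf k$, and $k=|\mathbf k|$. The positive constants $c$ and $C$ depend only on $\sigma$ unless stated otherwise.

By a *solution* we mean a Leray-Hopf weak solution that satisfies the energy inequalities from almost every initial time, and the maximum principle for the temperature. No smallness or smoothness is assumed. Temperatures outside the range of the plate values decay uniformly, by Nash's estimate for diffusion with a solenoidal drift [12]. Hence $|T|\le2$ after some time, which we take as $t=0$.

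We use the classical linear theory of RBC [13]. Its neutral curve has a single nondegenerate minimum $R_0=1707.76$ at $k_c\approx3.117$. The only numerical input we need is $1707.7<R_0<1707.8$ and $9.71<k_c^2<9.72$. The neutral mode is simple, and its profiles $w=W(z)$ and $T=\Theta(z)$ are even and positive.

**Onset of convection:** Let $R_c(\theta)$ be the linear threshold of the infinite layer, and let $\epsilon=R/R_c(\theta)-1$. The preferred roll orientation is set by the sign of a coefficient $\gamma(\sigma)$, defined in Eq. (4) below.

*Theorem 1. The coefficient $\gamma$ is positive for $\sigma\ge2/3$ and has at most two zeros. If $\gamma(\sigma)\ne0$, there is a $\theta_0>0$ such that, for $0<\theta\le\theta_0$ and $R\le R_c(\theta)$, every solution in every cell satisfies*

$$
\|\psi(t)\|^2\le C\,\big(1+\|\psi(0)\|^2\big)\,\frac{e^{-c|\epsilon|t}}{1+t}. \tag{2}
$$

*If $\gamma>0$, then $R_c(\theta)=R_0/\cos\theta$ and the critical mode is LR. If $\gamma<0$, it is TR.*

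The threshold is sharp, since above $R_c$ the base state is linearly unstable in any cell that admits the critical wavevector. Numerical work finds one change of orientation, near $\sigma=0.26$ [4,6].

The energy method cannot give this result. Suppose that $\langle|\mathbf u|^2/\sigma+\omega T^2\rangle$ never increases at $r=R_0$, for some weight $\omega>0$. Its production is a quadratic form that vanishes on the neutral LR mode, so this mode is a maximizer. Varying only $u_x$ then gives $\nabla^2u_x=0$. By Eq. (1), however, $\nabla^2u_x=rs(v'W/\sigma-\Theta)\cos k_cy$, which is nonzero at $z=0$. Thus every such energy grows transiently at $r=R_0$. The growth persists slightly below $R_0$, because the RBC modes force an admissible weight to approach $R_0$ as $r\to R_0$.

We now prove Theorem 1, beginning with the linear problem.

*Growth rate.* Put $m=sk_x$, and write $\nabla^2=\partial_z^2-k^2$ on profiles. The vertical vorticity is damped and does not act back on $(w,T)$, which obey

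$$
\begin{aligned}
-\frac{\lambda\nabla^2w}{\sigma k^2r}&=-\frac{\nabla^4w}{k^2r}+T+\frac{im}{k^2}\Big[T'+\frac{v\nabla^2w-zw}{\sigma}\Big],\\
\lambda T&=\nabla^2T+w-im\,r\,vT .
\end{aligned}\tag{3}
$$

For small $s$ and $r\le R_0$, a mode can be neutral only if $(k,r)$ is near $(k_c,R_0)$. It then belongs to the simple eigenvalue $\lambda$ that continues the RBC mode. This eigenvalue is real, because Eq. (1) is invariant under $\psi(\mathbf x)\to-\psi(-\mathbf x)$. It is even in $m$, by reflection in $z$. Hence $\lambda$ is a smooth function of $(k,m^2,r)$, as in [2].

At $(k_c,R_0)$ write the right side of Eq. (3) as $(-H+imB)(w,T)$. The operator $H$ is symmetric and positive on odd profiles, where we denote its inverse by $K$. The operator $B$ reverses parity. Second-order perturbation theory shows that $\partial\lambda/\partial(m^2)$ is a negative multiple of

$$
\gamma=(g,Kf),\qquad f=B(W,\Theta),\quad g=B^{\mathsf T}(W,\Theta). \tag{4}
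$$

Explicitly,

$$
\begin{aligned}
f_1&=k_c^{-2}\big[\Theta'+(v\nabla^2W-zW)/\sigma\big], & f_2&=-R_0v\Theta,\\
g_1&=k_c^{-2}\big(v\nabla^2W+2v'W'\big)/\sigma, & g_2&=-R_0v\Theta-k_c^{-2}W' .
\end{aligned}
$$

Thus $\gamma$ is a polynomial of degree at most two in $1/\sigma$.

At $(k_c,0,R_0)$ we also have $\partial_k\lambda=0$, $\partial_k^2\lambda<0$ and $\partial_r\lambda>0$. If $\gamma>0$, the growth rate at given $k$ is largest for $k_x=0$. The threshold is then $r_c=R_0$, with critical wavevectors $\pm\mathbf k_*=\pm k_c\mathbf e_y$. If $\gamma<0$, it is largest for $k_y=0$. The implicit function theorem then gives $\mathbf k_*\parallel\mathbf e_x$ and $r_c<R_0$, with $k_*-k_c$ and $r_c-R_0$ of order $s^2$. In both cases, at $r=r_c$ and for $k$ near $k_c$,

$$
-\lambda(\mathbf k)\ge c\,\big[(k-k_*)^2+s^2k_\perp^2\big], \tag{5}
$$

where $k_\perp$ is the component of $\mathbf k$ perpendicular to $\mathbf k_*$.

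*Sign of $\gamma$.* In this step $k=k_c$, and $\nu=9\pi^2+k^2>98.5$. We compare $W$ with $V=(1-4z^2)^2$. Let $e_1=\sqrt2\cos\pi z$ and $e_2=\sqrt2\sin2\pi z$. Elementary integration gives

$$
\begin{gathered}
\|V\|^2=\tfrac{128}{315},\qquad \|V'\|^2=\tfrac{512}{105},\qquad \|\nabla^2V\|^2=\tfrac{128}{315}(504+24k^2+k^4)<338,\\
(V,e_1)=0.63009\ldots,\qquad (V,\sqrt2\cos3\pi z)=0.09350\ldots,\qquad \|V-(V,e_1)e_1\|<0.0966 .
\end{gathered}
$$

The mode $W$ minimizes $\|\nabla^2w\|^2/[k^2(w,(-\nabla^2)^{-1}w)]$ over clamped profiles, with minimum $R_0$. The two Fourier coefficients above show that this quotient is less than $1709.2$ for $V$. Its second even eigenvalue is at least $\nu^3/k^2>98300$, as is seen by relaxing the condition $w'=0$ at the plates.

Normalize $W$ so that $E=V-W$ is orthogonal to $W$ in both quadratic forms. Then

$$
\|\nabla^2E\|^2\le338\,\frac{1-1707.7/1709.2}{1-1707.8/98300}<0.55^2,\qquad \|(-\nabla^2)^{-1/2}E\|\le0.55\,\nu^{-3/2}.
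$$

Interpolation gives $\|E\|<0.0056$ and $\|E'\|<0.056$. For $\Theta=(-\nabla^2)^{-1}W$ we obtain

$$
\|\Theta-\alpha e_1\|<0.00112,\qquad \|\Theta'\|<0.103,\qquad \alpha=\frac{(V,e_1)}{\pi^2+k^2}>0.03216 .
$$

We also need $R_0|v|<13.7$, $|v'|\le1/12$, and three integrals,

$$
(-R_0ve_1,e_2)=\frac{R_0}{6}\Big(\frac{320}{27\pi^4}-\frac{8}{9\pi^2}\Big)>8.99,\qquad (-V',e_2)=\frac{48\sqrt2}{\pi^3},\qquad \|zV+2v'V'\|^2=\frac{32}{1155}.
$$

Since $k^2(f_1-g_1)=\Theta'-(zW+2v'W')/\sigma$, it follows for $\sigma\ge2/3$ that

$$
(f_2+g_2,e_2)>0.76,\qquad \|f_2-g_2\|<0.234,\qquad \|f_1-g_1\|<0.0383 .
$$

Odd clamped profiles satisfy $\|w''\|\ge7.85^2\|w\|$ and $\|w'\|\ge2\pi\|w\|$. The entries of $K_0=\mathrm{diag}\big(k^2R_0\nabla^{-4},(-\nabla^2)^{-1}\big)$ therefore have norms below $3.57$ and $1/49.1$ on odd profiles. The off-diagonal part of $H$ has relative size at most $(3.57/49.1)^{1/2}<0.27$, so that $K_0/1.27\le K\le K_0/0.73$. Hence

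$$
4\gamma=(f+g,K(f+g))-(f-g,K(f-g))\ge\frac{0.76^2}{1.27\times49.2}-\frac{3.57\times0.0383^2+0.234^2/49.1}{0.73}>0.0005 .
$$

This proves the first statement of Theorem 1.

*Roll amplitude.* We divide the momentum equation by $r_c$ and write Eq. (1), modulo pressure, as

$$
M\partial_t\psi=(L+\epsilon L')\psi+N,\qquad N=-\mathbf u\cdot\nabla M\psi,\qquad M=\mathrm{diag}\big(1/(\sigma r_c),\,1\big).
$$

Here $L$ is the linear operator at threshold. As quadratic forms, $L=L_0+O(s)$ and $L'\psi=(T\mathbf e_z,0)+O(s)$, where $L_0$ is the symmetric RBC operator at $R_0$.

Fix a small $\rho>0$. For $|k-k_c|\le3\rho$ let $\Phi(\mathbf k)$ and $\Phi^*(\mathbf k)$ be the right and left eigenvectors for $\lambda$. We normalize them by

$$
(\Theta,\Phi_T)=\|\Theta\|^2,\qquad (\Phi^*,M\chi)=0,\qquad \chi\equiv\Phi^*-\Phi, \tag{6}
$$

where the subscript $T$ denotes the temperature component. They are smooth in all variables, and $\chi=O(s)$ together with all its derivatives in $\mathbf k$ and $z$.

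Let $\eta(k)$ be a smooth cutoff that equals 1 for $|k-k_c|\le\rho$ and vanishes for $|k-k_c|\ge2\rho$. We define a real amplitude $A(x,y,t)$, a remainder $\xi$, and two measures of their size by

$$
\hat A=\eta\,\frac{(\Theta,\hat T)}{\|\Theta\|^2},\qquad \xi=\psi-\Phi A,\qquad D^2=\|\nabla\xi\|^2+\sum_{\mathbf k}|\lambda||\hat A|^2,\qquad Y=\|A\|_4^2 .
$$

Here $\Phi$ acts as a Fourier multiplier. A smooth multiplier of compact support has an integrable kernel, so it is bounded on every $L^p$ uniformly in the periods. Since $|T|\le2$, the fields $A$, $\Phi A$ and $s^{-1}\nabla(\chi A)$ are bounded pointwise by $C$, however large the velocity may be.

In the flux $\mathbf uT$, the terms containing $\xi$ can therefore be grouped so that the other factor is bounded. This gives $\|\mathbf uT\|\le C(D+Y)$. The temperature equation, together with $L\Phi=\lambda M\Phi$, then yields

$$
\|\partial_tA\|\le C\big(D+Y+|\epsilon|\|A\|\big). \tag{7}
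$$

Our Lyapunov functional is $F=Q+\delta G$, where $\delta>0$ is small and

$$
Q=\tfrac12(\tilde\psi,M\tilde\psi),\qquad \tilde\psi=\psi+\chi A=\Phi^*A+\xi,\qquad G=\langle hTA^2\rangle,\qquad h=\tfrac13W'\Theta+W\Theta' .
$$

The profile $h=(W\Theta^3)'/(3\Theta^2)$ is odd, vanishes at the plates, and is not identically zero. Because $A$ is bounded, $c\|\psi\|^2\le F\le C\|\psi\|^2$ for small $s$ and $\delta$. Apart from the ordinary energy, $F$ involves only finitely many smooth projections of $\psi$. The following differential inequalities therefore hold for weak solutions.

*Quadratic part.* The energy inequality gives

$$
\dot Q\le(\tilde\psi,L\psi)+\epsilon(\tilde\psi,L'\psi)+(\tilde\psi,M\chi\,\partial_tA)+(\chi A,N). \tag{8}
$$

The first term is at most $-cD^2$, as we check for each wavevector. For $|k-k_c|\le\rho$ its contribution is

$$
\lambda\big[(\Phi^*,M\Phi)|\hat A|^2+O(|\hat A|\,\|\hat\xi\|)\big]+\mathrm{Re}\,(\hat\xi,L\hat\xi).
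$$

In this range $(\Theta,\hat\xi_T)=0$. This condition excludes the null vector of $L_0$, so the last term is at most $-c\|\widehat{\nabla\xi}\|^2$. The cross term is absorbed because $|\lambda|\le C(\rho^2+s^2)$, which fixes $\rho$. For $|k-k_c|\ge\rho$ the form $-L_0$ is uniformly coercive in $H^1$, and the corrections to it are $O(s)$.

The second term of Eq. (8) equals $\epsilon\beta\|A\|^2+O\big(|\epsilon|D(D+\|A\|)\big)$ with $c\le\beta(t)\le C$, because $(\Phi^*,L'\Phi)=(W,\Theta)+O(\rho+s)$. By Eq. (6), the third term equals $(\xi,M\chi\,\partial_tA)$, which is at most $CsD\|\partial_tA\|$.

In the fourth term we integrate by parts to obtain $\langle[\mathbf u\cdot\nabla(\chi A)]\cdot M\psi\rangle$. Its parts that contain $\xi$ are at most $Cs(D^2+DY)$. What remains is

$$
I=\sum_{\mathbf k_1+\mathbf k_2+\mathbf k_3=0}\mu(\mathbf k_1,\mathbf k_2,\mathbf k_3)\,\hat A(\mathbf k_1)\hat A(\mathbf k_2)\hat A(\mathbf k_3),
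$$

with a smooth symbol $\mu=O(s)$ that we take to be symmetric.

*Resonant triads.* The direct bound $|I|\le Cs\|A\|Y$ is not enough, since $D$ vanishes on the critical mode. We claim that

$$
|I|\le CsDY. \tag{9}
$$

Regard the tilt as a vector $\mathbf s$ in the plane, at fixed $r$. Then $\mu=\mathbf s\cdot\boldsymbol\mu_1+O(s^2)$, and the vector $\boldsymbol\mu_1$ rotates with the triad. A rotation by $120^\circ$ only permutes the members of an equilateral triad. It must therefore leave $\boldsymbol\mu_1$ unchanged, so $\boldsymbol\mu_1$ vanishes on all such triads.

Near these triads, the three lengths $k_j$ and one angle are smooth coordinates. Hence $\boldsymbol\mu_1=\sum_j(k_j-k_*)\boldsymbol\mu_{1j}$ with smooth $\boldsymbol\mu_{1j}$. A trilinear form with a smooth, compactly supported symbol is an integrable superposition of products of translates, so it obeys Hölder's inequality. By Eq. (5), the first-order part of $I$ is thus at most $CsDY$.

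For the remainder we split $A=A_n+A_f$ with a smooth cutoff. The spectrum of $A_n$ lies within $k_c/10$ of $\pm\mathbf k_*$, and that of $A_f$ stays away from $\pm\mathbf k_*$. No triad lies entirely in the spectrum of $A_n$, and Eq. (5) gives $\|A_f\|\le CD/s$. The remainder is therefore at most $Cs^2(D/s)Y$, which proves Eq. (9). Altogether,

$$
\dot Q\le-cD^2+\epsilon\beta\|A\|^2+CsD(D+Y)+C|\epsilon|D(D+\|A\|). \tag{10}
$$

*Cubic part.* The temperature equation gives

$$
\dot G=\big\langle hA^2[(L+\epsilon L')\psi]_T\big\rangle+\big\langle T\,\mathbf u\cdot\nabla(hA^2)\big\rangle+2\langle hTA\,\partial_tA\rangle .
$$

The first term is at most $C(D+|\epsilon|\|A\|)Y$, because $(L\Phi A)_T=\lambda\Phi_TA$. Since $\Phi_T$ is even at $s=0$, we have $(h,\Phi_T)=O(s)$. The third term is therefore at most $C(D+sY)\|\partial_tA\|$.

In the second term we replace $\psi$ by the RBC field with velocity $(W'\nabla A/k_c^2,\,WA)$ and temperature $\Theta A$. The symbol of this field differs from $\Phi$ by smooth multiples of $s$ and of $k-k_*$. The replacement thus changes $\mathbf uT$ by $O(D+sY)$ in $L^2$. Moreover,

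$$
\langle A^2|\nabla A|^2\rangle=-\tfrac13\langle A^3\nabla^2A\rangle=\tfrac13k_c^2Y^2+O(DY+sY^2).
$$

Up to $O(DY+sY^2)$, the second term is then

$$
Y^2\int\big(\tfrac23\Theta W'h+\Theta Wh'\big)\,dz=-\|h\|^2Y^2 .
$$

With Eq. (7) and Young's inequality we find, for small $s$,

$$
\dot G\le-cY^2+CD^2+C\epsilon^2\|A\|^2. \tag{11}
$$

*Decay.* We first choose $\delta$ so that the $D^2$ term of Eq. (11) is absorbed by Eq. (10). We then take $s\le s_0$ and $|\epsilon|\le\epsilon_0$ small. The result is

$$
\dot F\le-c\,(D^2+Y^2)+\epsilon\tilde\beta\|A\|^2,\qquad c\le\tilde\beta(t)\le C. \tag{12}
$$

Now $F\le C(D^2+\|A\|^2)$ and $\|A\|^2\le Y$. For $-\epsilon_0\le\epsilon\le0$ it follows that

$$
\dot F\le-c|\epsilon|F-\frac{cF^2}{1+F(0)},
$$

which implies Eq. (2).

For $\epsilon\le-\epsilon_0$ we use the ordinary energy $\tfrac12\langle|\mathbf u|^2/(\sigma R_0)+T^2\rangle$. Let $D_0^2=\|\nabla\mathbf u\|^2/R_0+\|\nabla T\|^2$, so that $D_0^2\ge2|\langle wT\rangle|$ by the definition of $R_0$. The derivative of the energy is at most $-(\epsilon_0/2-Cs)D_0^2$, which gives exponential decay after $s_0$ is reduced once more. This completes the proof of Theorem 1.

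**Nonlinear states:** Above onset we measure fields by their space-time means,

$$
[f]_p=\limsup_{t\to\infty}\Big(\frac1t\int_0^t\|f\|_p^p\,dt'\Big)^{1/p}.
$$

We write $f=O_p(\cdot)$ or $f=o_p(\cdot)$ for bounds on $[f]_p$ as $\epsilon\to0^+$. These bounds may depend on $\sigma$ and $\theta$, but they are uniform over all cells and all solutions. The Nusselt number $\mathrm{Nu}$ is one plus the upper time average of $\langle wT\rangle$, and $\phi=\Phi(\mathbf k_*)$ is the critical mode.

*Theorem 2. Let $\gamma(\sigma)\neq0$ and $0<\theta\le\theta_0$. For $0<\epsilon\le\epsilon_0$ every solution satisfies $\limsup_{t\to\infty}\|\psi\|^2\le C\epsilon$. It has the form*

$$
\psi=C_0\,\epsilon^{1/2}\big(Z\phi\,e^{i\mathbf k_*\cdot\mathbf x}+\mathrm{c.c.}\big)+o_2(\epsilon^{1/2}),\qquad \partial_\tau Z=\nabla^2Z+Z-|Z|^2Z+o_1(1), \tag{13}
$$

*where $C_0$ is a constant, $\tau\propto\epsilon t$, and the envelope $Z$ depends on rescaled coordinates proportional to $\epsilon^{1/2}x$ and $\epsilon^{1/2}y$. For every fixed $t_1>0$,*

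$$
\mathrm{Nu}-1\le S\epsilon+o(\epsilon),\qquad \psi(t+t_1/\epsilon)-\psi(t)=o_2(\epsilon^{1/2}), \tag{14}
$$

*where $S$ is the initial slope for steady rolls at the critical wavevector.*

The first bound in Eq. (14) is attained by the bifurcating rolls. For LR the cross-stream flow obeys the RBC equations at Rayleigh number $r$. Thus for $\sigma\ge2/3$ the slope is the known value $S=(0.69942-0.00472/\sigma+0.00832/\sigma^2)^{-1}$ [14], which is $1.42$ for the fluid of Ref. [5].

The amplitude equation in Eq. (13) is the standard one for anisotropic systems [15]. Its rigorous justifications [16] concern solutions that are uniformly small. Theorem 2 gives convergence only in the mean, but it covers all solutions.

*Slow variation.* Since $C\epsilon\|A\|^2\le cY^2/2+C'\epsilon^2$, Eq. (12) gives

$$
\dot F\le-\tfrac c2(D^2+Y^2)+C'\epsilon^2 .
$$

This proves the first statement of the theorem. Averaging in time and using Eq. (5), we also find

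$$
\nabla\xi=O_2(\epsilon),\qquad \mathrm{dist}(\mathbf k,\pm\mathbf k_*)\,A=O_2(\epsilon),\qquad A=O_4(\epsilon^{1/2}). \tag{15}
$$

Let $P_j$ be a smooth radial cutoff to wavevectors within $\epsilon^{1/3}$ of $j\mathbf k_*$, equal to 1 on half of this radius. Let $J_j$ be $P_j$ followed by a running time average over a window of length $\epsilon^{-2/3}$. Both have uniformly integrable kernels. With $b=P_1A$, Eq. (15) gives

$$
\Phi A=\phi b+\mathrm{c.c.}+O_2(\epsilon^{2/3}).
$$

The exact modal amplitude $a=P_1(\Phi^*,M\hat\psi)/(\Phi^*,M\Phi)$ equals $b+O_2(\epsilon)$. It obeys

$$
\partial_ta=(\lambda_2+\epsilon\beta_0)\,b+P_1\frac{(\Phi^*,\hat N)}{(\Phi^*,M\Phi)}+O_2(\epsilon^{5/3}). \tag{16}
$$

Here $\beta_0=R_c\,\partial_R\lambda>0$, and $\lambda_2$ is the quadratic Taylor polynomial of $\lambda$ at $\mathbf k_*$. It is diagonal by symmetry and negative definite by Eq. (5).

The nonlinear term is a smooth multiplier applied to $\mathbf u\otimes\psi$. Products of $\xi$ with itself are $O_1(\epsilon^2)$. Products of $A$ with itself reach $\mathbf k_*$ only through $A_fA_f$, so they are also $O_1(\epsilon^2)$. The mixed products are $O_1(\epsilon^{3/2})$, and in them we may replace $\Phi A$ by $\phi b+\mathrm{c.c.}$ with an error $O_1(\epsilon^{5/3})$.

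Since $\lambda_2b=O_2(\epsilon^{4/3})$, we have $\partial_ta=O_1(\epsilon^{4/3})$. Across one time window $b$ therefore changes by $O_1(\epsilon^{2/3})$. This change is $o_2(\epsilon^{1/2})$, by interpolation with the $L^4$ bound. By Eq. (15), the envelope of $b$ also changes by $o_2(\epsilon^{1/2})$ across the spatial kernel of $P_j$. We may thus take $b$ outside the averages. The time-averaged nonlinear term of Eq. (16) becomes

$$
b\,(\zeta_0,J_0\xi)+\bar b\,(\zeta_2,J_2\xi)+o_1(\epsilon^{3/2}), \tag{17}
$$

where $\zeta_0$ and $\zeta_2$ are fixed smooth profiles and the inner products are taken in $z$.

*Mean flow and second harmonic.* Let $\psi^{(0)}|b|^2$ and $\psi^{(2)}b^2$ be the second-order terms in the usual expansion for steady rolls. We show that, for each smooth profile $\zeta$,

$$
(\zeta,J_0\xi)=(\zeta,\psi^{(0)})|b|^2+o_1(\epsilon),\qquad (\zeta,J_2\xi)=(\zeta,\psi^{(2)})b^2+o_1(\epsilon). \tag{18}
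$$

For $j=0,2$ we have $J_j\psi=J_j\xi$, and its time derivative is $O_2(\epsilon^{5/3})$. Furthermore, $\mathbf u\otimes\psi$ equals the corresponding product for $\phi b+\mathrm{c.c.}$ up to $o_1(\epsilon)$. Test the equation for $J_j\xi$ against any solenoidal field that vanishes at the plates and is smooth in $\mathbf k$. Freezing $\mathbf k$ at $j\mathbf k_*$ costs a relative error $O(\epsilon^{1/3})$. The result is the steady second-order equation, with error $o_1(\epsilon)$.

For $j=2$ the operator $L$ is invertible and smooth in $\mathbf k$. Testing against the solution of the adjoint problem with source $\zeta$ gives Eq. (18).

For $j=0$, incompressibility gives $J_0w=O_2(\epsilon^{4/3})$. Pure temperature test fields then give Eq. (18) for $T$. For the in-plane velocity $\mathbf u_\parallel$ we use the test velocities

$$
\Big(n(z)\,\mathbf e,\;-i\,\mathbf k\cdot\mathbf e\int_{-1/2}^zn\,dz'\Big),
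$$

where $\mathbf e$ is a constant in-plane vector, $n(\pm1/2)=0$ and $\int n\,dz=0$. They give Eq. (18) for all profiles $n''\mathbf e$. Every smooth function is such an $n''$ plus a constant, so only the net flux $\mathbf q=\int J_0\mathbf u_\parallel\,dz$ remains.

The flux is solenoidal in the plane. Let $\Pi$ be the projection onto such fields. Testing against $(1/4-z^2)\,\Pi\mathbf e$ gives

$$
\mathbf q=\Pi\big[\mathbf c_1|b|^2+o_1(\epsilon)\big]
$$

with a constant vector $\mathbf c_1$. The inversion symmetry of Eq. (1) implies $\overline{\phi(-z)}=\phi(z)$. The mean heat flux and Reynolds stress of $\phi$ are therefore even in $z$, and $\psi^{(0)}$ is odd. Hence $\mathbf c_1=0$.

The projection $\Pi$ is of weak type $(1,1)$, uniformly in the periods by transference from the plane [17]. Thus $\mathbf q/\epsilon\to0$ in space-time measure. Since $\mathbf q=O_2(\epsilon)$, it follows that $\mathbf q=o_1(\epsilon)$. This proves Eq. (18).

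The errors in Eq. (18) are also $O_2(\epsilon)$, and hence $o_{4/3}(\epsilon)$. Because $b=O_4(\epsilon^{1/2})$, Eq. (17) equals $-g_0|b|^2b+o_1(\epsilon^{3/2})$, where $g_0$ is the Landau coefficient of the rolls. It is real by inversion symmetry. At $s=0$ it is a positive multiple of the form $-L_0$ evaluated on the second-order field. It is therefore positive for small $s$, and we reduce $\theta_0$ if necessary.

Finally, the time averages of $\partial_ta$ and $\partial_tb$ differ by $O_2(\epsilon^{5/3})$. Setting $J_1A=(\epsilon\beta_0/g_0)^{1/2}Ze^{i\mathbf k_*\cdot\mathbf x}$ and rescaling the coordinates, we obtain Eq. (13), with $[Z]_4$ bounded.

*Heat transport and time dependence.* Let $\varrho$ be the residual in the equation for $Z$. Let $\tilde Z$ be the exact Ginzburg-Landau solution that agrees with $Z$ at a time $\tau_0$. The map $Z\mapsto|Z|^2Z$ is monotone, so Kato's inequality gives

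$$
\|Z-\tilde Z\|_1(\tau_0+\tau)\le e^{\tau}\int_{\tau_0}^{\tau_0+\tau}\|\varrho\|_1\,d\tau'. \tag{19}
$$

By the maximum principle, $|\tilde Z(\tau_0+\tau)|^2\le(1-e^{-2\tau})^{-1}$ for any initial data. Averaging over $\tau_0$ gives, for $\tau\ge1$,

$$
\big[(|Z|-1)_+\big]_1\le Ce^{-2\tau}+\tau e^\tau[\varrho]_1 .
$$

We let $\epsilon\to0$ and then $\tau\to\infty$. With the $L^4$ bound this yields $[Z]_2\le1+o(1)$. By Eq. (13), $\mathrm{Nu}-1=S\epsilon[Z]_2^2+o(\epsilon)$, which proves the first part of Eq. (14).

The exact equation is a gradient flow for $\langle|\nabla\tilde Z|^2+\tfrac12(1-|\tilde Z|^2)^2\rangle$. At time $\tau_0+1$ this functional is bounded by a universal constant, by the pointwise bound and parabolic smoothing. Hence

$$
\int_{\tau_0+1}^\infty\|\partial_\tau\tilde Z\|^2\,d\tau\le C .
$$

Fix a lag $\tau_1$. We average Eq. (19) over a following interval of length $\ell\ge\tau_1$, and then over $\tau_0$, to find

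$$
\big[Z(\tau+\tau_1)-Z(\tau)\big]_1\le C\tau_1\ell^{-1/2}+C(\ell,\tau_1)\,[\varrho]_1 .
$$

We let $\epsilon\to0$ and then $\ell\to\infty$, and interpolate with the $L^4$ bound. This proves the second part of Eq. (14) and completes the proof of Theorem 2.

**Conclusion:** At small inclination, the forward onset observed in Ref. [5] is a property of every solution of the Boussinesq equations, at every aspect ratio. There are no subcritical states, whether steady, localized or chaotic. Above onset the roll heat transport is optimal to leading order, and chaos of relative amplitude of order one cannot fill a finite fraction of the cell on the time scale $1/\epsilon$. Slower or sparser dynamics is not excluded. Because $\theta_0$ has not been evaluated, the results do not decide the behavior at a given experimental angle, and they do not describe the undulation chaos seen at finite $\epsilon$. It remains open whether the linear and global thresholds coincide all the way to the codimension-two point near $78^\circ$.

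---

[1] D. D. Joseph, *Stability of Fluid Motions*, Vols. I and II (Springer, Berlin, 1976).

[2] G. Z. Gershuni and E. M. Zhukhovitskii, J. Appl. Math. Mech. **33**, 830 (1969).

[3] Y. Chen and A. J. Pearlstein, J. Fluid Mech. **198**, 513 (1989).

[4] K. Fujimura and R. E. Kelly, J. Fluid Mech. **246**, 545 (1993).

[5] K. E. Daniels, B. B. Plapp, and E. Bodenschatz, Phys. Rev. Lett. **84**, 5320 (2000).

[6] P. Subramanian, O. Brausch, K. E. Daniels, E. Bodenschatz, T. M. Schneider, and W. Pesch, J. Fluid Mech. **794**, 719 (2016).

[7] F. Reetz and T. M. Schneider, arXiv:1911.02836; F. Reetz, P. Subramanian, and T. M. Schneider, arXiv:1911.02873.

[8] P. Falsaperla, A. Giacobbe, and G. Mulone, Rend. Lincei Mat. Appl. **28**, 515 (2017).

[9] P. J. Goulart and S. Chernyshenko, Physica D **241**, 692 (2012).

[10] F. Fuentes, D. Goluskin, and S. Chernyshenko, Phys. Rev. Lett. **128**, 204502 (2022); V. Iligaray, D. Aballay, and F. Fuentes, arXiv:2604.23915.

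[11] D. Darrow, E. Carlson, and D. Goluskin, arXiv:2606.18232.

[12] J. Nash, Amer. J. Math. **80**, 931 (1958).

[13] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Clarendon, Oxford, 1961), Chap. II; V. I. Yudovich, J. Appl. Math. Mech. **30**, 1193 (1966).

[14] A. Schlüter, D. Lortz, and F. Busse, J. Fluid Mech. **23**, 129 (1965).

[15] W. Pesch and L. Kramer, Z. Phys. B **63**, 121 (1986); M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[16] W. Eckhaus, J. Nonlinear Sci. **3**, 329 (1993); G. Schneider, Z. Angew. Math. Phys. **45**, 433 (1994); T. Belin and G. Schneider, arXiv:2608.19035.

[17] A. P. Calderón, Proc. Natl. Acad. Sci. USA **59**, 349 (1968).
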